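\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introconjecture}[intro]{Conjecture}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\x}{\bm{x}}
\newcommand{\g}{\mathsf{g}}
\renewcommand{\ll}{\ell\ell}
\newcommand{\gll}{g\ell\ell}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\PP}{\mathbb{P}}
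\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title[Polynomial lower bounds on Loewy length]{Polynomial lower bounds on Loewy lengths of modules of finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
KC and Pollitz proved that over a strict Cohen-Macaulay ring, the Loewy length of a nonzero module of finite length and finite projective dimension exceeds the regularity of the associated graded ring. We remove the strict Cohen-Macaulay hypothesis for all local rings containing a field, at the cost of raising the Loewy length to a power that depends only on the embedding dimension and the characteristic. Thus the Loewy Length Conjecture of Corso--Huneke--Polini--Ulrich holds up to a polynomial for such rings with infinite residue field. In prime characteristic, and also for complete intersections and in dimension at most three, we show that the optimal degree of this polynomial is the codimension of the ring. The proofs use the Frobenius endomorphism and, in characteristic zero, Bridgeland stability conditions.
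\end{abstract}

\maketitle

\section*{Introduction}

This article studies how singular a local ring can be if it has a nonzero module of finite length and finite projective dimension that is killed by a given power of the maximal ideal. A ring with any such module is Cohen-Macaulay by the New Intersection Theorem~\cite{Roberts}, and it is regular if the first power suffices.

Let $(R,\m)$ be a local ring with associated graded ring $R^\g$ and multiplicity $e(R)$. The Loewy length $\ll_R(M)$ of a module $M$ is the least $i$ with $\m^iM=0$. The generalized Loewy length $\gll_R(R)$ is the least Loewy length of a quotient of $R$ by a system of parameters. The following \emph{Loewy Length Conjecture} is due to Corso, Huneke, Polini and Ulrich; see \cite[Conjecture~A]{KP}.

\begin{introconjecture}\label{conj}
Every nonzero $R$-module $M$ of finite projective dimension satisfies $\ll_R(M)\ges\gll_R(R)$.
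\end{introconjecture}

Suppose $R$ is strict Cohen-Macaulay, meaning that $R^\g$ is Cohen-Macaulay. KC and Pollitz \cite[Theorem~B]{KP} proved that then $\ll_R(M)\ges\reg(R^\g)+1$, and deduced the conjecture when the residue field is infinite. The Gorenstein case is due to Avramov--Buchweitz--Iyengar--Miller~\cite{ABIM}. Asgharzadeh~\cite{Asgharzadeh} has observed that the conjecture can fail over finite residue fields, and a related conjecture of Ding was disproved by De Stefani~\cite{DeStefani}. Without a hypothesis on $R^\g$, the bounds in \cite[Section~4]{KP} involve only the orders of the defining equations of $R$, and these orders control neither $\reg(R^\g)$ nor $\gll_R(R)$. Our main result bounds both invariants, with no hypothesis on $R^\g$.

\begin{introthm}\label{t_poly}
Let $R$ be a local ring containing a field. There is an integer $a$, depending only on the embedding dimension and the characteristic of $R$, such that every nonzero $R$-module $M$ of finite length and finite projective dimension satisfies
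\[
\ll_R(M)^a\ges \reg(R^\g)+1\,.
\]
If the residue field is infinite, then also $\ll_R(M)^a\ges\gll_R(R)$.
\end{introthm}

This is deduced from a polynomial bound on the multiplicity. Recall that $\gll_R(R)\les e(R)$ for a Cohen-Macaulay ring with infinite residue field. In the following cases our bound is explicit. By codimension we mean embedding dimension minus dimension.

\begin{introthm}\label{t_explicit}
Let $R$ be a local ring containing a field, of dimension $d\ges1$ and codimension $c$. Let $M$ be a nonzero $R$-module of finite length and finite projective dimension, and set $n=\ll_R(M)$.
\begin{enumerate}
\item If $R$ has prime characteristic $p$, then
\[
e(R)\les 2p^{d(c+d)}\binom{n+c+d-2}{c}\,.
\]
\item If $R$ is complete intersection, or if $d\les3$, then in any characteristic
\[
e(R)\les\binom{n+c+d-2}{c}\,.
\]
\end{enumerate}
\end{introthm}

These give bounds on $\gll_R(R)$ of degree $c$ in $\ll_R(M)$, whereas Conjecture~\ref{conj} predicts degree one. It turns out that $c$ is the correct degree, even for complete intersections.

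\begin{introthm}\label{t_sharp}
Let $k$ be an algebraically closed field, and let $c,n\ges2$ and $d\ges1$. There is a complete intersection $k$-algebra $R$ of dimension $d$ and codimension $c$, with residue field $k$, and a nonzero $R$-module $M$ of finite length and finite projective dimension such that
\[
\ll_R(M)\les(c+17)n\qquad\text{and}\qquad\gll_R(R)\ges(n-1)^c\,.
\]
\end{introthm}

Together, the last two theorems measure the failure of Conjecture~\ref{conj} up to a constant factor.

\begin{introcor}
Fix a prime $p$ and integers $c\ges2$ and $d\ges1$. Consider the local rings of characteristic $p$, dimension $d$ and codimension $c$, with infinite residue field, that have a nonzero finite length module of finite projective dimension and Loewy length at most $n$. For large $n$, the supremum of their generalized Loewy lengths lies between two positive constant multiples of $n^c$. The same holds in equal characteristic zero if $d\les3$, or if one considers only complete intersections.
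\end{introcor}

Theorem~\ref{t_explicit} is proved in Section~\ref{s_main}. Its main ingredient is Theorem~\ref{t_main}, an inequality between the length, the Loewy length and the Hilbert-Kunz multiplicity of an arbitrary finite length module. To apply it one needs an upper bound for the Hilbert-Kunz multiplicity. The bound supplied by Frobenius depends on $p$, so reduction to prime characteristic alone does not yield Theorem~\ref{t_poly}. In Section~\ref{s_zero} we obtain a bound in characteristic zero from Adams operations and from recent work on stability conditions on powers of an elliptic curve \cite{Liu,FLZ,LMPSZ,Li}. The rings in Theorem~\ref{t_sharp} are built in Section~\ref{s_sharp} from a torsion point of large order on a nodal cubic.

Two limitations should be noted. Unlike the theorem of KC and Pollitz, our bounds require that $R$ contain a field and that $M$ be finitely generated. Also, in characteristic zero we obtain the optimal degree only in the cases of Theorem~\ref{t_explicit}(2); see Question~\ref{q_zero}.

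\section{Multiplicity and the Frobenius endomorphism}\label{s_background}

This section fixes notation and collects background. Throughout, $(R,\m,k)$ is a commutative noetherian local ring of dimension $d$, embedding dimension $v$ and codimension $c=v-d$. We write $\ell$ for length. The rank of a bounded free complex is the sum of the ranks of its terms.

\begin{chunk}\label{c_mult}
Assume $R$ is Cohen-Macaulay and $d\ges1$. If $k$ is infinite, a minimal reduction of $\m$ is a parameter ideal of colength $e(R)$, so $\gll_R(R)\les e(R)$. For any $k$, the regularity bounds of Rossi--Trung--Valla \cite[Section~3]{RTV} give
\[
\reg(R^\g)+1\les e(R)^{3\cdot(d-1)!}\,.
\]
\end{chunk}

\begin{notation}\label{n_setup}
Until the end of Section~\ref{s_zero} we assume that $R$ is Cohen-Macaulay, contains a field, and has $d\ges1$. Completing and extending a coefficient field does not change $d$, $c$, $e(R)$ or the complete intersection property. Nor does it change the length, Loewy length or projective dimension of a finite length module. So we also assume that $k$ is algebraically closed and that
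\[
R=Q/I\qquad\text{with}\qquad Q=k[[X_1,\ldots,X_v]]\,.
\]
Let $\n$ be the maximal ideal of $Q$, let $x_i$ be the image of $X_i$ in $R$, and set $\x=x_1,\ldots,x_d$. After a linear change of variables, $\m^{r+1}=(\x)\m^r$ for some $r\ges1$.

Let $G_0(R)$ be the Grothendieck group of finitely generated $R$-modules, with rational coefficients. A module $M$ of finite length and finite projective dimension defines a linear functional on it:
\[
\chi_M(N)=\sum_i(-1)^i\ell(\Tor^R_i(M,N))\,.
\]
This vanishes on finite length modules, since $d\ges1$. It equals $\ell(M\otimes_RN)$ when $N$ is maximal Cohen-Macaulay.
\end{notation}

\begin{chunk}\label{c_frob}
Assume $R$ has characteristic $p>0$, and let $\phi_*$ be restriction of scalars along Frobenius. The Hilbert-Kunz multiplicity of a finite length module $M$ is
\[
e_{HK}(M)=\lim_{j\to\infty}p^{-jd}\,\ell(M\otimes_R\phi^j_*R)\,.
\]
Filter $G_0(R)$ by dimension of support. Then $\phi_*$ acts on the $i$th subquotient as multiplication by $p^i$. Hence $\phi_*$ is diagonalizable and invertible, and its $p^i$-eigenspace lies in the $i$th step of the filtration and maps isomorphically onto the $i$th subquotient. Write $[R]=\sum_{i=0}^d\theta_i$ with $\phi_*\theta_i=p^i\theta_i$. If an operator commutes with $\phi_*$ and acts on the $i$th subquotient by a scalar, then it multiplies $\theta_i$ by that scalar.

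When $M$ also has finite projective dimension, set $P_M(z)=\sum_i\chi_M(\theta_i)z^i$. Then
\[
\ell(M\otimes_R\phi_*^jR)=P_M(p^j)\quad\text{for all }j\ges0\,,
\]
and $e_{HK}(M)$, which in this case is the Dutta multiplicity, is the coefficient of $z^d$ in $P_M$; see \cite{Seibert,Roberts}.
\end{chunk}

The second part of the next lemma is well known; cf.\@ \cite{Dutta,Roberts}.

\begin{lemma}\label{l_upper}
Assume $R$ has characteristic $p>0$, and let $M$ have finite length and finite projective dimension. Set $M^\dagger=\Ext^d_R(M,R)$.
\begin{enumerate}
\item One has $e_{HK}(M)\les2p^{dv}\ell(M)$.
\item If $R$ is complete intersection or $d\les3$, then $e_{HK}(M')\les\ell(M')$ for $M'=M$ or for $M'=M^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\phi_*^jR$ is generated by $p^{jv}$ elements, so $0\les P_M(p^j)\les p^{jv}\ell(M)$. Lagrange interpolation at $1,p,\ldots,p^d$ gives
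\[
e_{HK}(M)=\sum_{j=0}^d\frac{P_M(p^j)}{\prod_{i\neq j}(p^j-p^i)}\les\sum_{j=0}^dp^{jv}\ell(M)\les2p^{dv}\ell(M)\,.
\]

(2) If $R$ is complete intersection, the free module $R\otimes_Q\phi_*Q$ of rank $p^v$ is filtered by $p^c$ copies of $\phi_*R$. Thus $[R]=\theta_d$ and $e_{HK}(M)=\ell(M)$.

In general $\chi_M(\theta_0)=0$. If $d\ges2$, then $\chi_M$ vanishes on modules of dimension one by Foxby's theorem~\cite{Foxby}, so $\chi_M(\theta_1)=0$. This settles $d\les2$. Finally, let $\omega$ be the canonical module. The operator $(-)^\vee=\mathrm{RHom}_R(-,\omega)$ on $G_0(R)$ commutes with $\phi_*$ and acts on the $i$th subquotient by $(-1)^{d-i}$, and duality gives $\chi_{M^\dagger}(N)=\chi_M(N^\vee)$. So for $d=3$ we can write
\[
P_M(z)=az^3+bz^2\qquad\text{and}\qquad P_{M^\dagger}(z)=az^3-bz^2\,.
\]
One of the lengths $a+b$ and $a-b$ is at least $a$.
\end{proof}

\section{Main inequality}\label{s_main}

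This section establishes Theorem~\ref{t_explicit}. It rests on the following result, in which nothing is assumed about projective dimension.

\begin{theorem}\label{t_main}
Assume $R$ has characteristic $p>0$. If $M$ is a finite length $R$-module and $\m^nM=0$ with $n\ges1$, then
\[
e(R)\,\ell(M)\les\binom{n+c+d-2}{c}\,e_{HK}(M)\,.
\]
\end{theorem}

The proofs are at the end of the section. We first record a reduction to prime characteristic, in a form that will also serve in Section~\ref{s_zero}.

\begin{lemma}\label{l_spread}
Assume $k$ has characteristic zero. Let $M\neq0$ have finite length and finite projective dimension, with $\m^nM=0$. Let $F$ and $G$ be the minimal free resolutions of $M$ over $R$ and of $R$ over $Q$. Then there exist
\begin{itemize}
\item a finitely generated regular subring $D\subseteq k$ containing $1/2$;
\item a free complex $G_D$ over $Q_D=D[[X_1,\ldots,X_v]]$, with the same ranks as $G$ and with $\HH_0(G_D)=Q_D/I_D$, on which each element of $I_D$ is null-homotopic;
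\item a free complex $F_D$ over $Q_D/I_D$, with the same ranks as $F$, on which each monomial of degree $n$ is null-homotopic;
\end{itemize}
with the following property. Let $D\to K$ be a map to an algebraically closed field, and let a subscript $K$ denote base change to $Q_K=K[[X_1,\ldots,X_v]]$. Then $G_K$ resolves a Cohen-Macaulay ring $R_K$ of dimension $d$ and codimension $c$ with $e(R_K)\ges e(R)$, and $F_K$ is the minimal resolution of an $R_K$-module $M_K$ of Loewy length at most $n$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_\mu$ be the entries of $\partial^G_1$. Lift the differentials of $F$ to $Q$, and consider the following statements:
\begin{itemize}
\item $G$ is a complex on which each $f_i$ is null-homotopic;
\item modulo $(f_1,\ldots,f_\mu)$, the lifted maps form a complex on which each monomial of degree $n$ is null-homotopic;
\item $\n^{r+1}\subseteq(X_1,\ldots,X_d)\n^r+(f_1,\ldots,f_\mu)$.
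\end{itemize}
They say that finitely many power series solve a finite system of polynomial equations over $\mathbb{Z}[X_1,\ldots,X_v]$. By Artin approximation~\cite{Artin}, there is a solution in algebraic power series that agrees with the given one modulo $\n^{r+2}$. By Eisenstein's theorem the coefficients of these series lie in a finitely generated subring $D$ of $k$. Inverting an element, we may assume $D$ is regular and contains $1/2$. This defines $G_D$ and $F_D$.

The complex $G_K/(X_1,\ldots,X_d)G_K$ is free of length $c$ over a regular local ring of dimension $c$, and has finite length homology. By the acyclicity lemma it is acyclic. Hence $G_K$ is acyclic and $\x$ is a regular sequence on $R_K=\HH_0(G_K)$ with artinian quotient. Thus $R_K$ is Cohen-Macaulay of dimension $d$, and the acyclicity lemma shows that $F_K$ is acyclic too. The approximation did not change constant or linear terms, so $F_K$ is minimal and $R_K$ has embedding dimension $v$.

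Finally, $(\x)$ is a reduction of the maximal ideal of $R_K$ and contains its $(r+1)$st power. So $e(R_K)$ is the dimension of the fiber over $K$ of the finite $D$-module
\[
Q_D/\bigl(I_D+(X_1,\ldots,X_d)+(X_1,\ldots,X_v)^{r+1}\bigr)\,.
\]
This dimension is at least the generic rank of the module, which is $e(R)$.
\end{proof}

In the next proof, $\phi_*^jR$ stands in for an Ulrich module. Comparing length and multiplicity by means of such approximations is an idea used in \cite{IMW}. Combining a Brian\c{c}on--Skoda containment with a count of monomials is modeled on the multiplicity bound of Huneke--Watanabe~\cite{HW}. Here the count is applied to the diagonal ideal of a Noether normalization.

\begin{proof}[Proof of Theorem~\ref{t_main}]
Set $e=e(R)$ and $A=k[[x_1,\ldots,x_d]]$, so that $R=A[x_{d+1},\ldots,x_v]$ is free of rank $e$ over $A$. Fix $q=p^j$ and let $N=\phi_*^jR$, which is free of rank $eq^d$ over $A$. Consider the $R\otimes_AR$-module
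\[
W=M\otimes_AN\,,\qquad\text{of length}\quad\ell(W)=eq^d\ell(M)\,.
\]
The kernel $\Delta$ of $R\otimes_AR\to R$ is generated by the $c$ elements $x_i\otimes1-1\otimes x_i$ with $i>d$, and $W/\Delta W=M\otimes_RN$. Set $m=n+d-1$. Counting monomials of degree less than $m$ in these generators gives
\begin{equation}\label{e_top}
\ell(W/\Delta^mW)\les\binom{m-1+c}{c}\,\ell(M\otimes_RN)\,.
\end{equation}

We claim that $\Delta^mW$ is negligible. Let $\xi\colon N\to N$ be the $R$-linear map obtained by applying $\phi_*^j$ to multiplication by $x_1^r$. For $i\ges1$ there are containments
\[
x_1^r\,\m^{q(i+d-1)}\subseteq(\x)^{q(i+d-1)}\subseteq(x_1^q,\ldots,x_d^q)^i\,;
\]
the first holds by the choice of $r$ and the second by the pigeonhole principle. Therefore $\xi(\m^{i+d-1}N)\subseteq(\x)^iN$. Since $\m^nM=0$, the module $\Delta^mW$ is contained in the sum of the images of
\[
\m^{n-i}M\otimes_A\m^{i+d-1}N\qquad\text{for }1\les i\les n\,.
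\]
The map $1\otimes\xi$ sends the $i$th of these into the image of $\m^{n-i}M\otimes_A(\x)^iN$. This image is zero, because $\x$ lies in $A$. Hence $\Delta^mW\subseteq\ker(1\otimes\xi)$.

The kernel and cokernel of an endomorphism of $W$ have the same length. The $A$-module $N/\xi N$ is generated by at most $\ell(R/(x_1^r,x_2^q,\ldots,x_d^q))=erq^{d-1}$ elements. Thus
\begin{equation}\label{e_bottom}
\ell(\Delta^mW)\les\ell(M\otimes_AN/\xi N)\les erq^{d-1}\ell(M)\,.
\end{equation}
Add \eqref{e_top} and \eqref{e_bottom}, divide by $q^d$, and let $j$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_explicit}]
The ring $R$ is Cohen-Macaulay, so we may adopt Notation~\ref{n_setup}. Part (1) follows from Theorem~\ref{t_main} and Lemma~\ref{l_upper}(1). In prime characteristic, part (2) follows by applying Theorem~\ref{t_main} to the module $M'$ of Lemma~\ref{l_upper}(2), which is nonzero and killed by $\m^n$.

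In characteristic zero, apply Lemma~\ref{l_spread} with $K$ the algebraic closure of the residue field of a maximal ideal of $D$. Then $K$ has prime characteristic. If $R$ is complete intersection then so is $R_K$, since $G_1$ has rank $c$. The bound for $R_K$ and $M_K$ now gives the bound for $R$.
\end{proof}

\begin{remark}
Let $R=k[[x_1,\ldots,x_d,y_1,\ldots,y_c]]/(y_1,\ldots,y_c)^n$ with $n\ges2$, and let $M=R/(\x)$. Then $\ll_R(M)=n$ and $e(R)=\binom{n+c-1}{c}$. So the bound in Theorem~\ref{t_explicit}(2) is attained when $d=1$, and its leading term is optimal for each $d\les3$.
\end{remark}

\section{Bounds in characteristic zero}\label{s_zero}

The result below completes the proof of Theorem~\ref{t_poly}. In this section, \emph{polynomially bounded} means bounded by a polynomial in $n$ that depends only on $v$.

\begin{theorem}\label{t_zero}
Assume $k$ has characteristic zero. If $R$ has a nonzero module $M$ of finite length and finite projective dimension with $\m^nM=0$, then $e(R)$ is polynomially bounded.
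\end{theorem}

Fix such an $M$, let $F$ and $G$ be as in Lemma~\ref{l_spread}, and set $\beta_0=\rank F_0$. We may assume $R$ is not regular, so $v\ges2$.

\begin{lemma}\label{l_betti}
The numbers $\rank(F)/\beta_0$ and $\rank(G)$ are polynomially bounded.
\end{lemma}

\begin{proof}
Note that $\ell(M)\les n^v\beta_0$. Let $L$ be the minimal $R$-free resolution of $k$, and set $b_i=\rank L_i$. For $i\ges d$ the complex $M\otimes_RL$ is exact in degree $i+1$, so the cokernel of $M\otimes\partial_{i+2}$ embeds in $M\otimes L_i$. This cokernel needs $\beta_0b_{i+1}$ generators. Hence $b_{i+1}\les n^vb_i$ for $i\ges d$.

Let $\varepsilon_i$ be the deviations of $R$. The complex $L$ has a basis of monomials in exterior and divided power variables, with $\varepsilon_i$ variables in degree $i$; see \cite[Theorems~6.3.5 and 7.1.3]{Avramov}. Multiply a monomial of degree $d$ by a variable of degree $i$ that does not occur in it. There are at least $(\varepsilon_i-d)b_d$ ways to do this, and each monomial arises at most $d+1$ times. Thus
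\[
(\varepsilon_i-d)b_d\les(d+1)b_{d+i}\les(d+1)n^{vi}b_d\,.
\]
As $b_d\neq0$, the numbers $\varepsilon_1,\ldots,\varepsilon_v$ are polynomially bounded, and hence so are $b_0,\ldots,b_d$. The claim about $F$ follows from $\rank F_i\les\ell(M)b_i$. For $G$, use the minimal model of $R$. It is a $Q$-free resolution of $R$ with a basis of monomials in variables, $\varepsilon_{i+1}$ of which have degree $i$; see \cite[Theorem~7.2.6]{Avramov}.
\end{proof}

We have no control over $\beta_0$. So we need a bound on Dutta multiplicity that is \emph{linear} in $\rank(F)$. This will come from a statement about idempotent matrices.

\begin{notation}\label{n_J}
For a field $K$, set
\[
\Gamma=K[t_1,\ldots,t_v,u_1,\ldots,u_v]/(s-1)\,,\qquad\text{where}\quad s=\sum_it_iu_i\,.
\]
Grade $\Gamma$ by $\deg t_i=1$ and $\deg u_i=-1$. Each $\Gamma_j$ is an invertible $\Gamma_0$-module. The scheme $J=\operatorname{Spec}\Gamma_0$ is the complement of the divisor $s=0$ in $\PP^{v-1}\times\PP^{v-1}$. The first projection $J\to\PP^{v-1}$ is an affine bundle, so it induces an isomorphism of Grothendieck groups. Let $\lambda\colon K_0(J)\to\mathbb{Z}$ correspond to the Euler characteristic on $\PP^{v-1}$. We say an element has \emph{$u$-degree at most $N$} if it is represented by a polynomial of degree at most $N$ in $u_1,\ldots,u_v$.
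\end{notation}

\begin{chunk}\label{c_stab}
We use the language of stability conditions~\cite{Bridgeland}. Let $E$ be a complex elliptic curve. On $E^m$, let $H_i$ be the class of a fiber of the $i$th projection, and set $H=\sum H_i$. For $\cE\in\mathrm{D}^b(E^m)$, let $w(\cE)$ be the vector of all the numbers $H_{i_1}\cdots H_{i_l}\cdot\ch_{m-l}(\cE)$.

For rational numbers $a>0$ and $b$, there is a unique stability condition $\sigma^{a,b}$ on $\mathrm{D}^b(E^m)$ with the following properties: its central charge is $Z=-\int e^{-(b+\sqrt{-1}a)H}\ch$, skyscraper sheaves have phase one, and $\|w(\cE)\|/|Z(\cE)|$ is bounded on semistable objects. This is due to Liu~\cite{Liu} and Li--Macr\`i--Perry--Stellari--Zhao \cite[Theorems~1.1 and 4.5]{LMPSZ}. Skyscraper sheaves and line bundles on $E^m$ are stable for every numerical stability condition \cite[Section~2]{FLZ}. Moreover, by \cite[Section~5]{Li}:
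\begin{itemize}
\item tensoring with a line bundle of class $H$ takes $\sigma^{a,b}$ to $\sigma^{a,b+1}$;
\item an object is $\sigma^{j^2a,j^2b}$-semistable of a given phase if and only if its direct image under the isogeny $[j]$ is $\sigma^{a,b}$-semistable of that phase.
\end{itemize}

We draw a consequence, arguing as in \cite{Li}. Let $\cL$ be a line bundle of class $lH$. The distance between the slicings of $\sigma^{j^2,0}$ and $\sigma^{j^2,l}$ is at most the distance between those of $\sigma^{1,0}$ and $\sigma^{1,l/j^2}$. The latter tends to zero as $j$ grows, by Bridgeland's deformation theorem and uniqueness. So for $\sigma=\sigma^{j^2,0}$ with $j$ large, \emph{tensoring with $\cL$ changes the largest and the smallest Harder--Narasimhan phase of any object by at most $1/8$}.
\end{chunk}

\begin{lemma}\label{l_idem}
Let $K=\mathbb{C}$ and fix $N\ges1$. There is a constant $\gamma$, depending only on $v$ and $N$, such that every idempotent $\rho\times\rho$ matrix $\Pi$ over $\Gamma_0$ with entries of $u$-degree at most $N$ satisfies
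\[
|\lambda(\im\Pi)|\les\gamma\rho\,.
\]
\end{lemma}

\begin{proof}
A double cover $E\to\PP^1$ and the quotient map $(\PP^1)^{v-1}\to\PP^{v-1}$ by the symmetric group give a finite flat morphism
\[
\varphi\colon E^{2v-2}\to\PP^{v-1}\times\PP^{v-1}\,.
\]
The line bundle $\cL=\varphi^*\cO(N,N)$ has class $2NH$ and has the section $\tau=\varphi^*s^N$. Clearing denominators in $\Pi$ gives a map $P\colon\cO^\rho\to\cL^\rho$ with $(P\otimes\cL)P=\tau P$.

Choose $\sigma$ for $\cL$ as in \ref{c_stab}, and rotate it so that $\cO$ has phase $1/2$. Its heart, formed by the objects with phases in $(0,1]$, contains $\cO$ and $\cL$. Factor $P=\iota\pi$ through its image $\cE$ in this heart, so that there are exact sequences
\[
0\to\mathcal{K}\to\cO^\rho\xrightarrow{\pi}\cE\to0\qquad\text{and}\qquad0\to\cE\xrightarrow{\iota}\cL^\rho\to\mathcal{C}\to0\,.
\]
The phases of $\cE$ lie in $[1/2,5/8]$. Hence each Harder--Narasimhan factor of $\cE$ satisfies $|Z|\les2\operatorname{Im}Z$. Since $\operatorname{Im}Z(\cE)\les\rho\operatorname{Im}Z(\cO)$, summing over these factors gives $\|w(\cE)\|=O(\rho)$. Here and below the implied constants depend only on $v$ and $N$.

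We claim that the morphism
\[
\delta=(\pi\otimes\cL)\iota-\tau\colon\cE\to\cE\otimes\cL
\]
is zero. We have $(\iota\otimes\cL)\delta\pi=0$, so $\delta\pi$ factors through $\mathcal{C}\otimes\cL[-1]$. This object has phases at most $1/8$, while $\cO^\rho$ has phase $1/2$, so $\delta\pi=0$. Thus $\delta$ factors through $\mathcal{K}[1]$. That object has phases greater than $1$, while $\cE\otimes\cL$ has phases at most $3/4$. So $\delta=0$.

It follows that over $\varphi^{-1}(J)$, where $\tau$ is invertible, $\pi$ and $\tau^{-1}\iota$ split the idempotent $\varphi^*\Pi$. Hence $\cE$ restricts to $\varphi^*\im\Pi$, and
\[
[\varphi_*\cE]|_J=[\im\Pi]\cdot[\varphi_*\cO]|_J\qquad\text{in }K_0(J)\,.
\]
The class of $\varphi_*\cE$ in $K_0(\PP^{v-1}\times\PP^{v-1})$ is determined by the numbers $\chi(\cE\otimes\varphi^*\cO(i,j))$ for $0\les i,j<v$. By Riemann--Roch these are linear functions of $w(\cE)$, so the class has norm $O(\rho)$. Finally, $[\varphi_*\cO]|_J$ is a fixed class of positive rank, hence a unit in $K_0(J)_{\mathbb{Q}}$. Therefore $[\im\Pi]$ has norm $O(\rho)$.
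\end{proof}

To pass from Euler characteristics to idempotents we use lattices, in the manner of the fundamental theorem of $K$-theory \cite[Chapter~XII]{Bass}.

\begin{chunk}\label{c_lattice}
Continuing with Notation~\ref{n_J}, set
\[
T=K[[t_1,\ldots,t_v]]\,,\qquad S=T\otimes_{K[t]}\Gamma\,,\qquad S^+=T\otimes_{K[t]}\Gamma_{\ges0}\,.
\]
Let $Y$ be the blowup of $\operatorname{Spec}T$ at its closed point. Then $\operatorname{Spec}S^+=Y\times_{\PP^{v-1}}J$ is an affine bundle over $Y$. The ideal $\ft=(t_1,\ldots,t_v)S^+$ is invertible and $S^+/\ft=\Gamma_0$. The ring $S=\bigcup_j\ft^{-j}$ is flat over $S^+$ and over $T$, and $S=\Gamma_{<0}\oplus S^+$ as $\Gamma_0$-modules. By d\'evissage, $\lambda$ extends additively to finitely generated $\ft$-power torsion $S^+$-modules. For a bounded complex $L$ with such homology, set $\lambda(L)=\sum(-1)^i\lambda(\HH_i(L))$.

A \emph{lattice} in a finitely generated $S$-module $V$ is a finitely generated $S^+$-submodule that generates $V$ over $S$. For lattices $L$ and $L'$, set
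\[
[L:L']=\lambda(L/(L\cap L'))-\lambda(L'/(L\cap L'))\,.
\]
Then $[L:L']+[L':L'']=[L:L'']$. So for an automorphism $g$ of $V$, the number $\ind(g)=[L:gL]$ does not depend on $L$. We need two formulas.

First, let $V$ be a bounded complex of finitely generated $S$-modules with a contracting homotopy $h$ such that $h^2=0$. If $L$ is a subcomplex of lattices, then
\begin{equation}\label{e_fold}
\lambda(L)=[L_\ev:(\partial+h)L_\odd]\,.
\end{equation}
Indeed, $L'=L+hL+\partial hL$ is a subcomplex of lattices that is stable under $h$. So it is exact and $(\partial+h)L'_\odd=L'_\ev$. Both sides of \eqref{e_fold} therefore equal $-\sum(-1)^i\lambda(L'_i/L_i)$. Note that any contracting homotopy $h$ can be replaced by $h\partial h$, which has square zero.

Second, let $f\colon U'\to U$ be a map of finitely generated $S^+$-modules that becomes bijective over $S$. Write $U_{\mathrm{tor}}$ for the $\ft$-power torsion in $U$, and $\overline{U}$ for the lattice $U/U_{\mathrm{tor}}$. The snake lemma gives
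\begin{equation}\label{e_snake}
\lambda(\coker f)-\lambda(\ker f)=[\overline{U}:f\overline{U'}]+\lambda(U_{\mathrm{tor}})-\lambda(U'_{\mathrm{tor}})\,.
\end{equation}
\end{chunk}

The next bound would be immediate for a complex of free $R_K$-modules. Its content is that only the homology of $C_K$ needs to be defined over $R_K$.

\begin{proposition}\label{p_linear}
In the notation of Lemma~\ref{l_spread}, let $C$ be a bounded complex of finite free $Q_D$-modules on which each element of $I_D$ is null-homotopic. Then for each $D\to K$,
\[
\Bigl|\sum_i(-1)^i\chi_{M_K}(\HH_i(C_K))\Bigr|\les\gamma\,n^v\rank(F)\rank(C)\,,
\]
where $\gamma$ depends only on $v$.
\end{proposition}

\begin{proof}
The rings $\Gamma,T,S,S^+$ can be defined over $D$. The constructions in Steps~1 and 3 are made over $D$ and commute with passage to $K$. We mostly omit the subscripts. Set $t_i=X_i^n$, so that $Q$ is free of rank $n^v$ over $T$.

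\emph{Step 1: an invertible matrix.} Choose homotopies $h_i$ for $t_i$ on $F$. On $F\otimes_RR[u_1,\ldots,u_v]$, the map $h'=\sum u_ih_i$ satisfies $\partial h'+h'\partial=s$. Hence $h=h'\partial h'$ satisfies $h^2=0$ and $(\partial+h)^2=s^2$. The modules $F_\odd$ and $F_\ev$ have the same rank $\beta$. Let $\alpha$ and $\alpha'$ be $\beta\times\beta$ matrices over $Q[u_1,\ldots,u_v]$, of $u$-degree at most $2$, that lift
\[
\partial+h\colon F_\odd\to F_\ev\qquad\text{and}\qquad\partial+h\colon F_\ev\to F_\odd\,.
\]
They act as chain maps on the complex $V=C^\beta\otimes_TS$. The entries of $s^2-\alpha\alpha'$ and $s^2-\alpha'\alpha$ are polynomials of $u$-degree at most $4$ with coefficients in $I$. So on $V$, where $s=1$, the maps $1-\alpha\alpha'$ and $1-\alpha'\alpha$ have null-homotopies $\kappa$ and $\kappa'$ of $u$-degree at most $4$. On $\cone(\alpha)$, consider the differential and the map of degree one given by
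\[
\delta=\begin{pmatrix}\partial^V&\alpha\\0&-\partial^V\end{pmatrix}\qquad\text{and}\qquad\eta=\begin{pmatrix}\kappa&0\\\alpha'&-\kappa'\end{pmatrix}\,.
\]
Then $\delta\eta+\eta\delta=1+\nu$, where $\nu$ is a strictly upper triangular chain map. Hence $\eta'=\eta(1-\nu)$ is a contracting homotopy, and $\delta+\eta'\delta\eta'$ is an involution exchanging the odd and even parts of the cone. Let $g$ be its component from the odd part to the even part. Both parts are identified with
\[
\bigoplus_iV_i=S^\rho\,,\qquad\text{where}\quad\rho=n^v\beta\rank(C)\,.
\]
So $g\in\mathrm{GL}_\rho(S)$, and the entries of $g$ and $g^{-1}$ have $u$-degree at most $22$.

\emph{Step 2: its index.} Working over $K$, we show that
\begin{equation}\label{e_index}
\ind(g)=\sum_i(-1)^i\chi_M(\HH_i(C))\,.
\end{equation}
Let $L=C^\beta\otimes_TS^+$ and $L'=\ft^2L$. Both $\alpha$ and the inclusion $\iota$ are chain maps $L'\to L$. By \eqref{e_fold},
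\[
\lambda(\cone(\alpha\colon L'\to L))=[L_\ev\oplus L'_\odd:g(L_\odd\oplus L'_\ev)]=\ind(g)+\lambda(L/L')\,.
\]
Thus $\ind(g)$ is the difference of the values of $\lambda$ on the cones of $\alpha$ and $\iota$. Compute both values from the long exact homology sequences and \eqref{e_snake}. The torsion terms cancel, leaving
\[
\ind(g)=\sum_i(-1)^i\ind\bigl(\alpha\colon\HH_i(V)\to\HH_i(V)\bigr)\,.
\]

Fix $i$ and set $N=\HH_i(C)$, which is an $R$-module. Then $\HH_i(V)=N^\beta\otimes_TS$, and $\alpha$ acts on it as the odd-to-even component of $\partial+h$ on $F\otimes_RN\otimes_TS$. Let $L_N$ be the image of $N\otimes_TS^+$ in $N\otimes_TS$. By \eqref{e_fold}, the index of $\alpha$ on $\HH_i(V)$ is $\lambda(F\otimes_RL_N)$.

The module $L_N$ is the pullback of the strict transform $\mathcal{N}$ of $N$ on $Y$. So, by the definition of $\lambda$, this index is the Euler characteristic of $F\otimes_R\mathrm{R}\Gamma(Y,\mathcal{N})$. The cone of the $R$-linear map $N\to\mathrm{R}\Gamma(Y,\mathcal{N})$ has finite length homology, on which $\chi_M$ vanishes. Hence the index is $\chi_M(N)$, which proves \eqref{e_index}.

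\emph{Step 3: an idempotent.} Regard $L$ as the lattice $(S^+)^\rho$. The degree bounds give $\ft^{22}L\subseteq gL\subseteq\ft^{-22}L$. Let $\pi\colon S^\rho\to L$ be the $\Gamma_0$-linear projection with kernel $\Gamma_{<0}^\rho$. Then $g\pi g^{-1}$ is a projection onto $gL$. It induces an idempotent, with image $gL/\ft^{22}L$, on
\[
\ft^{-22}L/\ft^{22}L=\bigoplus_{-22\les j<22}\Gamma_j^\rho\,.
\]
In terms of the homogeneous components of $g$ and $g^{-1}$, its block $\Gamma^\rho_j\to\Gamma^\rho_{j'}$ is the finite sum $\sum_{l\ges0}g_{j'-l}(g^{-1})_{l-j}$. This has $u$-degree at most $44$. Realize $\bigoplus_{-22\les j<22}\Gamma_j$ as a direct summand of a finite free $\Gamma_0$-module, by fixed maps defined over $\mathbb{Z}$. We obtain an idempotent matrix $\Pi$ over $\Gamma_0$ with $\im\Pi\cong gL/\ft^{22}L$. Its $u$-degree, and its size divided by $\rho$, are bounded in terms of $v$. Over each $K$ we have
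\[
\ind(g)=\lambda(L/\ft^{22}L)-\lambda(\im\Pi_K)=\rho\binom{v+21}{v}-\lambda(\im\Pi_K)\,.
\]
Since $D$ is regular, the class of the vector bundle $\im\Pi$ is pulled back from $\PP^{v-1}_D$. Euler characteristics are constant in families, so $\lambda(\im\Pi_K)$ does not depend on $K$. Choose an embedding $D\subseteq\mathbb{C}$ and apply Lemma~\ref{l_idem}.
\end{proof}

We can now prove the main results. The use of Adams operations to compute Dutta multiplicity follows Kurano--Roberts~\cite{KR}.

\begin{proof}[Proof of Theorem~\ref{t_zero}]
Apply Lemma~\ref{l_spread}, and choose $D\to K$ with $K$ of prime characteristic $p$, which is necessarily odd. By taking alternating sums of homology, identify $G_0(R_K)$ with the rational Grothendieck group of perfect $Q_K$-complexes supported on $\operatorname{Spec}R_K$. The second Adams operation on this group is the linear operator
\[
\psi[C]=[\mathrm{S}^2C]-[\Lambda^2C]\,,
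\]
where $C\otimes C=\mathrm{S}^2C\oplus\Lambda^2C$ is the decomposition under the transposition. It preserves the filtration by dimension and acts on the $i$th subquotient by $2^{v-i}$; see \cite[Section~3]{BMTW} and \cite[Proposition~5.3]{GS}.

The operator $\psi$ commutes with base change $\phi^*$ along the Frobenius of $Q_K$. Since $\phi_*\phi^*=p^v$ and $\phi_*$ is invertible, $\psi$ commutes with $\phi_*$. By \ref{c_frob} we get $\psi\theta_i=2^{v-i}\theta_i$, and so
\[
\chi_{M_K}(\psi^j[G_K])=2^{jv}P_{M_K}(2^{-j})\qquad\text{for }j\ges0\,.
\]
The class $\psi^j[G_K]$ is a signed sum of $2^j$ classes $[C_K]$, where each $C$ is a free direct summand of the $2^j$th tensor power of $G_D$. Elements of $I_D$ are null-homotopic on such a $C$. So Proposition~\ref{p_linear} bounds $|P_{M_K}(2^{-j})|$ for $0\les j\les d$, and Lagrange interpolation gives
\[
e_{HK}(M_K)\les\gamma'\,n^v\rank(F)\rank(G)^{2^d}\,,
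\]
with $\gamma'$ depending only on $v$. Since $\ell(M_K)\ges\beta_0$, Theorem~\ref{t_main} yields
\[
e(R)\les e(R_K)\les\gamma'\binom{n+v-2}{c}\,n^v\,\frac{\rank(F)}{\beta_0}\,\rank(G)^{2^d}\,.
\]
This is polynomially bounded by Lemma~\ref{l_betti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_poly}]
Let $R$ and $M$ be as in the theorem, and set $n=\ll_R(M)$. If $R$ is artinian then $M$ is free, and if $n=1$ then $R$ is regular. In both cases $n=\reg(R^\g)+1=\gll_R(R)$. Otherwise, Theorems~\ref{t_explicit}(1) and~\ref{t_zero} bound $e(R)$ by a polynomial in $n$ that depends only on the embedding dimension and the characteristic. As $n\ges2$, this is at most a fixed power of $n$. Now apply \ref{c_mult}.
\end{proof}

The exponent produced in this section is much larger than $c$. A positive answer to the following question would extend the optimal degree to all rings containing a field.

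\begin{question}\label{q_zero}
Can the factor $2p^{dv}$ in Lemma~\ref{l_upper}(1) be replaced by one that depends only on $v$?
\end{question}

\section{Sharpness over complete intersection rings}\label{s_sharp}

In this section we prove Theorem~\ref{t_sharp}. The notation of the previous sections is no longer in force. Fix a field $k$, an element $\zeta\in k\smallsetminus\{0,1\}$, and integers $c,n\ges2$. Consider the cubic form
\[
g(X,Y,W)=X(W-Y)(\zeta Y-W)-(\zeta-1)^2Y^2W\,.
\]
Let $R$ be the quotient of $Q=k[[x,y,w_1,\ldots,w_{c-1}]]$ by the $c$ elements
\begin{equation}\label{e_ring}
g(x^n,y^n,w_1)\,,\qquad w_i^n-x^nw_{i+1}\quad(1\les i\les c-2)\,,\qquad w_{c-1}^n\,.
\end{equation}
Each $w_i$ is nilpotent in $R$ and $g(x^n,y^n,0)\neq0$. So $R$ is a complete intersection of dimension one and codimension $c$.

\begin{theorem}\label{t_example}
For the ring $R$ above, the following hold.
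\begin{enumerate}
\item There is a nonzero $R$-module $M$ of projective dimension one with $\ll_R(M)\les(c+17)n$. If $\zeta$ is a root of unity, then $M$ has finite length.
\item Let $N$ be a nonzero $R$-module of finite length and finite projective dimension, minimally generated by $b$ elements, and set $m=\ll_R(N)$. If $m<(n-1)^c$, then $\zeta^j=1$ for some $j$ with $0<j\les nmb$.
\end{enumerate}
\end{theorem}

\begin{chunk}\label{c_cubic}
We first parametrize the nodal cubic $g=0$. In the graded ring $k[s,t,(s+t)^{-1}]$, let $\Lambda_j$ be the space of homogeneous elements $f$ of degree $3j$ with
\[
f(0,1)=\zeta^jf(1,0)\,.
\]
Then $\Lambda=\bigoplus_{j\in\mathbb{Z}}\Lambda_j$ is a graded domain. The elements
\[
X=(s+t)^2(s+\zeta t)\,,\qquad Y=st(s+t)\,,\qquad W=st(s+\zeta t)
\]
lie in $\Lambda_1$, and $W/X=st/(s+t)^2$ lies in $\Lambda_0$. Since
\[
W-Y=(\zeta-1)st^2\,,\qquad\zeta Y-W=(\zeta-1)s^2t\,,\qquad Y^2W=s^3t^3X\,,
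\]
we have $g(X,Y,W)=0$. The form $g$ is irreducible, being linear in its first variable with coprime coefficients. So the two-dimensional subring $A=k[X,Y,W]$ of $\Lambda$ is the hypersurface defined by $g$, and $\dim_kA_j=3j$ for $j\ges1$. By a dimension count, $A_j$ consists of all the polynomials in $\Lambda_j$. We regard $R$ as an $A$-algebra through $(X,Y,W)\mapsto(x^n,y^n,w_1)$.
\end{chunk}

\begin{lemma}\label{l_unipotent}
There is a nonzero $k$-vector space $V$, finite dimensional if $\zeta$ is a root of unity, with automorphisms $U_1,\ldots,U_8$ such that
\[
(U_i-1)^2=0\quad\text{for each }i\qquad\text{and}\qquad U_1\cdots U_8=\zeta^3\,.
\]
\end{lemma}

\begin{proof}
Let $V_0$ have a basis $\{e_z\}$ indexed by the cyclic group generated by $\zeta$. Define $\Delta_1e_z=ze_z$ and $\Delta_2e_z=\zeta^3z^{-1}e_z$. Then $\Delta_1\Delta_2=\zeta^3$, and each $\Delta_i$ is conjugate to its inverse by a permutation of the basis. So on $V=V_0\oplus V_0$, the scalar $\zeta^3$ is a product of two operators, each conjugate to one of the form $\Delta\oplus\Delta^{-1}$. It remains to apply Whitehead's identity
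\[
\begin{pmatrix}\Delta&0\\0&\Delta^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\\Delta^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\Delta-1&1\end{pmatrix}
\begin{pmatrix}1&-\Delta^{-1}\\0&1\end{pmatrix}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_example}]
(1) With the notation of Lemma~\ref{l_unipotent}, set
\[
\Phi=(s+t)(s+tU_1)\cdots(s+tU_8)\qquad\text{and}\qquad\Psi=(s+tU_8^{-1})\cdots(s+tU_1^{-1})\,.
\]
As $U_i+U_i^{-1}=2$, we have $\Phi\Psi=\Psi\Phi=(s+t)^{17}$. The form $\Phi$ has degree $9$, with $\Phi(1,0)=1$ and $\Phi(0,1)=\zeta^3$. So $\Phi$ lies in $A_3\otimes_k\operatorname{End}_k(V)$ by \ref{c_cubic}.

Let $f$ be a monomial of degree $17$ in $X$ and $Y$. Then $\Psi_f=f\Psi/(s+t)^{17}$ is a polynomial of degree $42$ with $\Psi_f(0,1)=\zeta^{14}\Psi_f(1,0)$. So it lies in $A_{14}\otimes_k\operatorname{End}_k(V)$, and $\Phi\Psi_f=\Psi_f\Phi=f$.

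Let $M$ be the cokernel of $\Phi$ acting on $R\otimes_kV$. It is nonzero, since the entries of $\Phi$ lie in the maximal ideal. The ideal $(x^n,y^n)^{17}R$ kills both the kernel and the cokernel of $\Phi$. By \eqref{e_ring}, the ideal $(x^n,y^n)R$ contains the $n$th powers of all $c+1$ variables. Hence its $17$th power contains every monomial of degree $(c+17)n$. This bounds $\ll_R(M)$. It also shows that $\Phi$ is injective, because $R$ has positive depth.

(2) Consider the ring $B=\Lambda[x,y]/(x^n-X,\,y^n-Y)$, graded so that $x$ and $y$ have degree one and $\Lambda_j$ lies in degree $nj$. It is free over $\Lambda$ on $n^2$ homogeneous elements. Set
\[
\omega_1=W\qquad\text{and}\qquad\omega_{i+1}=\omega_i^n/X\,.
\]
Since $W/X\in\Lambda$ and $n\ges2$, induction shows that $\omega_i\in W\Lambda$. Moreover $\omega_i\in\Lambda_{a_i}$, where $a_1=1$ and $a_{i+1}=na_i-1\ges(n-1)a_i$.

Let $\widehat{B}$ and $\widehat{\Lambda}$ be the rings of formal sums of homogeneous elements whose degrees are bounded below. Sending $w_i$ to $\omega_i$ defines a homomorphism $Q\to\widehat{B}$ with image in nonnegative degrees. It kills all the elements \eqref{e_ring} except the last. The last maps to a homogeneous element of degree $n^2a_{c-1}\ges(n-1)^c>m$.

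The module $N$ has projective dimension one, so it is the cokernel of a $b\times b$ matrix $\Theta$ with entries in the maximal ideal of $R$. There are matrices $\Theta_x$ and $\Theta_y$ with $\Theta\Theta_x=x^m$ and $\Theta\Theta_y=y^m$. Lift all three matrices to $Q$ and map them to $\widehat{B}$. The two equations then hold up to terms of degree greater than $m$.

View these matrices as $\widehat{\Lambda}$-linear endomorphisms of the free $\widehat{\Lambda}$-module $\widehat{B}^b$, and take determinants over $\widehat{\Lambda}$. Multiplication by $x$ and by $y$ on $B$ have determinants $\pm X^n$ and $\pm Y^n$. So, up to terms of higher degree,
\[
\det\Theta\cdot\det\Theta_x=\pm X^{nmb}\qquad\text{and}\qquad\det\Theta\cdot\det\Theta_y=\pm Y^{nmb}\,.
\]
Let $\delta\in\Lambda_j$ be the lowest term of $\det\Theta$. As $\Lambda$ is a domain, $\delta$ divides both $X^{nmb}$ and $Y^{nmb}$. The map $\Theta$ raises degrees and $\Theta_x$ does not lower them, so $0<j\les nmb$. Now $X$ and $Y$ are coprime in the factorial ring $k[s,t,(s+t)^{-1}]$. Hence $\delta$ is a unit there, that is, a nonzero scalar multiple of $(s+t)^{3j}$. Such an element lies in $\Lambda_j$ only if $\zeta^j=1$.
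\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_sharp}]
Choose a root of unity $\zeta\in k$ of order greater than $n^{cd+1}$, and let $R$ and $M$ be as in Theorem~\ref{t_example}. The ring $R'=R[[z_1,\ldots,z_{d-1}]]$ is a complete intersection of dimension $d$ and codimension $c$. With each $z_i$ acting as zero, $M$ is an $R'$-module of finite length and finite projective dimension, and $\ll_{R'}(M)\les(c+17)n$.

Suppose that some quotient $N$ of $R'$ by a system of parameters has Loewy length $m<(n-1)^c$. Then $N$ is generated over $R$ by at most $m^{d-1}$ monomials in the $z_i$, and $\ll_R(N)\les m$. It has finite projective dimension over $R$, since $R'$ is flat over $R$. By Theorem~\ref{t_example}(2), the order of $\zeta$ is at most $nm^d\les n^{cd+1}$, a contradiction. Thus $\gll_{R'}(R')\ges(n-1)^c$.
\end{proof}

\begin{remark}
Suppose $\zeta$ is not a root of unity. By Theorem~\ref{t_example}, every nonzero finitely generated $R$-module of finite projective dimension has Loewy length at least $(n-1)^c$, yet an infinitely generated one has Loewy length at most $(c+17)n$. Over a strict Cohen-Macaulay ring with infinite residue field, \cite[Theorem~B]{KP} shows that finite generation does not affect the least possible Loewy length.
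\end{remark}

\end{document}
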